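\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ut}{\underline\theta}

\begin{document}

\title{Sharp position of the accelerating front in the non-local cane toads equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the accelerating front of the non-local cane toads equation for every range $A\in(0,\infty]$ of the competition in the trait variable. For $A<\infty$ and front-like data, the front is at $\frac43t^{3/2}-2\sqrt t\log t+O(\sqrt t)$ and its width is of order $\sqrt t$. For $A=\infty$, where only weak spreading estimates were known, we prove that the total density passes from $1$ to $0$ at $(\alpha^*+o(1))t^{3/2}$. Here $\alpha^*\approx1.315$ is the constant of Calvez, Henderson, Mirrahimi and Turanova.
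\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

When a species enters new territory, the individuals at the edge of its range descend from those that moved farthest. If mobility is heritable, it increases at the edge from one generation to the next, and the invasion speeds up. The cane toads of northern Australia are the standard example \cite{Phillips}.

The Fisher--KPP equation cannot describe this effect for localised populations: its fronts are at $2t-\frac32\log t+O(1)$ \cite{Bramson,HNRR}. B\'enichou, Calvez, Meunier and Voituriez \cite{BCMV} added the mobility as a second variable. Propagation at rate $t^{3/2}$ was predicted in \cite{BCM} and proved by Berestycki, Mouhot and Raoul \cite{BMR} and by Bouin, Henderson and Ryzhik \cite{BHR1}. In this study we find the position of the front up to its width when only similar individuals compete. We also prove that the front has a definite rate when all individuals compete.

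\subsection{The model}

Fix $\ut>0$ and $A\in(0,\infty]$. The density $v(t,x,\theta)$ of individuals with position $x\in\R$ and mobility $\theta\ge\ut$ solves

\smallskip
Model (NLoc):
\[
\left\{\begin{array}{l}
\partial_tv=\cL v+v(1-\langle v\rangle),\qquad \cL=\theta\partial_x^2+\partial_\theta^2,\\[2mm]
\displaystyle\langle v\rangle(t,x,\theta)=\int_{\max(\theta-A,\ut)}^{\theta+A}v(t,x,\theta')\,d\theta',\\[4mm]
\partial_\theta v(t,x,\ut)=0,\qquad v(0,\cdot)=v_0\ge0 .
\end{array}\right.
\]
We consider the solution for which $v$ and $\langle v\rangle$ are bounded on bounded time intervals. When $A=\infty$, the competition term is the total density $\rho(t,x)=\int_{\ut}^\infty v\,d\theta$; this is the model of \cite{BCMV}. The equation in \cite{BMR} has $\frac12\cL$ in place of $\cL$. To pass to that normalisation, multiply positions by $2^{-3/4}$ and traits by $2^{-1/2}$.

\subsection{The main results}

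Throughout, $v_0$ is measurable, is not zero almost everywhere, and satisfies:
\begin{enumerate}
\item (Compact support in $\theta$.) $v_0=0$ for $\theta>\bar\theta$.
\item (Thin tail.) $v_0\le C\min(1,e^{-cx})$ for some $C,c>0$.
\end{enumerate}
We call $v_0$ \emph{front-like} if it is bounded away from zero on $\R_-\times J$ for some open interval $J\neq\emptyset$. We call it \emph{localised} if $v_0\le Ce^{-c|x|}$.

Let $S(t,x)=\sup_\theta v(t,x,\theta)$. The main theorem of \cite{BMR} places the front of $S$ at $(\frac43+o(1))t^{3/2}$, for $A<\infty$ and smooth front-like data. The same precision is known for local competition \cite{BMR,BHR1}; see \cite{HPS} for more general diffusivities. Our first result reduces the error to the width of the front.

\begin{theorem}\label{T:finite}
Let $A<\infty$. Set $k=2$ if $v_0$ is front-like, $k=5/2$ if $v_0$ is localised, and
\[
m(t)=\tfrac43t^{3/2}-k\sqrt t\,\log t .
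\]
There are $c,C>0$ such that for all large $t$ and all $0\le y\le\sqrt t$,
\[
\inf_{x\le m(t)+y\sqrt t}S(t,x)\ge c(1+y)e^{-y},\qquad
\sup_{x\ge m(t)+y\sqrt t}S(t,x)\le C(1+y)e^{-y}.
\]
In the localised case, $x$ is replaced by $|x|$ in the two ranges.
\end{theorem}

The case $A=\infty$ was left open in \cite{BMR}, and its constant is different. For a path $\gamma=(x,\theta)$ in $\R\times[0,\infty)$, define the action
\[
I(\gamma)=I_x+I_\theta,\qquad I_x=\int\frac{\dot x^2}{4\theta}\,ds,\qquad I_\theta=\int\frac{\dot\theta^2}{4}\,ds,
\]
with $0/0=0$, and $I=\infty$ if $\gamma$ is not absolutely continuous. A path on $[0,1]$ is \emph{$\alpha$-admissible} if $\gamma(0)=(0,0)$ and $x(s)\ge\alpha s^{3/2}$ for all $s$. Put
\[
\alpha^*=\max\{\alpha:\ \text{some $\alpha$-admissible path has }I\le1\}.
\]
This is the constant of Calvez, Henderson, Mirrahimi and Turanova \cite{CHMT} (see Remark~\ref{R:same}), who computed $\alpha^*\approx1.315135<4/3$. Building on \cite{BHR1}, they proved that
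\[
\liminf_{t\to\infty}\frac{\min\{x:\rho\le1/2\}}{t^{3/2}}\le\alpha^*,\qquad
\limsup_{t\to\infty}\frac{\max\{x:\rho\ge\delta\}}{t^{3/2}}\ge\alpha^*-\eps
\]
for every $\eps>0$ and some $\delta=\delta(\eps)>0$. As they point out, these bounds allow the front to oscillate, and allow different levels to move at different rates. Their simulations suggest that neither happens, and our second result confirms this.

\begin{theorem}\label{T:infinite}
Let $A=\infty$. There is a universal constant $\kappa>0$ with the following property. For every small $\eps>0$ there is $c>0$ such that, as $t\to\infty$:
\begin{enumerate}
\item[(i)] $\rho(t,x)\le e^{-ct}$ for all $x\ge(\alpha^*+\eps)t^{3/2}$;
\item[(ii)] $\rho(t,x)\to1$ uniformly for $\eps t^{3/2}\le x\le(\alpha^*-\eps)t^{3/2}$;
\item[(iii)] for $x$ as in {\rm(ii)}, the integral of $v(t,x,\cdot)$ over $\{|\theta-\kappa(x/\alpha^*)^{2/3}|\ge\eps t\}$ is at most $e^{-ct}$.
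\end{enumerate}
In particular, $t^{-3/2}\max\{x:\rho(t,x)\ge\delta\}\to\alpha^*$ for every $\delta\in(0,1)$.
\end{theorem}

\subsection{Discussion on the dynamics of the solutions}

In the units of \cite{BMR}, and for their initial data, Theorem~\ref{T:finite} puts the front at $\frac232^{1/4}t^{3/2}-2^{1/4}\sqrt t\log t+O(\sqrt t)$. The proof also applies to the local model, in which $\langle v\rangle$ is replaced by $v$. It therefore confirms the width $\sqrt t$ predicted in \cite[Section~4.1]{BMR}. Part (iii) of Theorem~\ref{T:infinite} says that each site keeps the trait of its founders, namely $\kappa$ times the date of their arrival.

Some questions are not settled here. For $A<\infty$ we do not prove convergence to a profile. For $A=\infty$ we obtain no second-order term, and neither a uniform bound nor a pointwise limit for $\rho$ in the region $x\le o(t^{3/2})$ far behind the front. On the positive half-line that region carries a negligible part of the population: by Theorem~\ref{T:infinite}, \eqref{e:rhotail} and Lemma~\ref{L:infinite}(a), $\rho(t,t^{3/2}\,\cdot)\to\mathbf 1_{(0,\alpha^*)}$ in $L^1(0,\infty)$.

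\subsection{Key ideas of the proofs}

Sections~\ref{S:prelim} and~\ref{S:global} contain a priori estimates. For $A<\infty$ we reduce to a local equation by a Harnack inequality with a power, as was done for bounded traits in \cite{BHR2}. In Section~\ref{S:finite} we then exhibit explicit solutions of $\cL e^{-\varphi}=e^{-\varphi}$, built from the harmonic function $Z$ of \cite{BHR1}. In the variable $\varphi$ the problem is a small perturbation of the one-dimensional Fisher--KPP equation, and barriers in the spirit of \cite{HNRR} apply.

For $A=\infty$ we use large deviations in the manner of Freidlin \cite{Freidlin}, with the variational problem of \cite{CHMT}. The main difficulty is to show that a lineage behind the front really suffers from the competition. Convergence of $\rho$ to $1$ on average is not enough, because a lineage could follow a thin moving channel in which $\rho<1$. Section~\ref{S:neutral} excludes such channels by a relative entropy argument and a square function estimate. It uses the entropy ``total density minus the logarithm of one species'', which Shu and Xiao \cite{SX} use for finitely many species.

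Oscillations of the front are then excluded by two inequalities. If the front is never beyond $\alpha_+t^{3/2}$, then it always reaches $\alpha_-t^{3/2}$, where $\alpha_-\alpha_+=(\alpha^*)^2$ (Sections~\ref{S:limit} and~\ref{S:lower}). On the other hand, the competition behind $\alpha_-t^{3/2}$ forces $\alpha_-+\alpha_+\le2\alpha^*$ (Sections~\ref{S:paths} and~\ref{S:end}). Hence $\alpha_\pm=\alpha^*$.

The constants $c,C>0$ may change from line to line.

\section{Probabilistic preliminaries}\label{S:prelim}

\subsection{Feynman--Kac representation}

Let $W,B$ be independent standard Brownian motions. For a starting point $z=(x,\theta)$, set
\[
\Theta_t=\ut+|\theta-\ut+\sqrt2W_t|,\qquad X_t=x+B\Big(2\int_0^t\Theta_r\,dr\Big),\qquad Y=(X,\Theta).
\]
The process $Y$ has generator $\cL$ with the Neumann condition. Its semigroup $P_t$ is symmetric for Lebesgue measure. With $V=1-\langle v\rangle\le1$, we have for $s\le t$
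\begin{equation}\label{e:FK}
v(t,z)=\E_z\Big[v(s,Y_{t-s})\exp\int_0^{t-s}V(t-r,Y_r)\,dr\Big].
\end{equation}
In particular $v>0$ for $t>0$, and $v(t)\le e^tP_tv_0$. We use the Gaussian tail of $W_t$, and the bound $\E e^{-p(X_t-x)}=\E e^{p^2\int_0^t\Theta}\le4e^{p^2t\theta+p^4t^3}$. They give, for all small $p\ge0$,
\begin{equation}\label{e:tails}
v(t,x,\theta)\le Ce^{t-(\theta-\bar\theta)_+^2/(4t)},\qquad v(t,x,\theta)\le Ce^{t-px+p^2t\theta+p^4t^3}.
\end{equation}
So traits $\theta\ge3t$ carry exponentially small mass. The geometric mean of the two bounds, with $p=t^{-1/2}$, gives for large $t$
\begin{equation}\label{e:rhotail}
\rho(t,x)\le Ce^{3t-x/(2\sqrt t)}.
\end{equation}

Let $G_\sigma$ be the centred Gaussian density of variance $\sigma^2$. Put $\vartheta(\theta)=\ut+\sqrt{1+(\theta-\ut)^2}$ and, for $z_0=(x_0,\theta_0)$,
\[
\omega_{z_0}(x,\theta)=\frac{\sqrt\vartheta}{\vartheta+(x-x_0)^2}\,\frac1{\cosh(\vartheta-\vartheta(\theta_0))}.
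\]

\begin{lemma}\label{L:kernel}
For $t\ge1$, $v(t,z_0)\le C\iint v(t-1)\,\omega_{z_0}$.
\end{lemma}

\begin{proof}
It suffices to bound the density of $Y_1$ under $\P_{z_0}$ by $C\omega_{z_0}$. Given $W$, the variable $X_1-x_0$ has density $G_\sigma$ with $\sigma^2=2\int_0^1\Theta$. The ratio $\sigma^2/\vartheta(\Theta_1)$ and its inverse are at most $C(1+\sup_{[0,1]}|W|)$. Therefore
\[
G_\sigma(y)\le C\big(1+\sup_{[0,1]}|W|\big)\frac{\sqrt{\vartheta(\Theta_1)}}{\vartheta(\Theta_1)+y^2}.
\]
Now use $\E[\sup_{[0,1]}|W|\mid W_1]\le C+|W_1|$, the Gaussian law of $W_1$, and $|\Theta_1-\theta_0|\le\sqrt2|W_1|$.
\end{proof}

\subsection{Large deviations}

Fix $s<t$ and points $z_n\to z\in\R\times[0,\infty)$. Start $Y$ at $(n^{3/2}x_n,n\theta_n)$, where $z_n=(x_n,\theta_n)$, and set
\[
\Gamma_n(r)=\big(n^{-3/2}X_{n(t-r)},\,n^{-1}\Theta_{n(t-r)}\big),\qquad s\le r\le t .
\]
By Brownian scaling, $\Gamma_n$ has the law of a jointly continuous function of $z_n$, $\ut/n$ and $n^{-1/2}(W,B)$. Schilder's theorem and the contraction principle \cite{DZ} show that $\Gamma_n$ satisfies a large deviation principle in the uniform topology. Its speed is $n$, and its good rate function is $I$ on paths with $\gamma(t)=z$, and $+\infty$ on other paths.

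\section{Global-in-time estimates}\label{S:global}

For $A<\infty$, boundedness of $v$ is proved in \cite{BMR} for smooth data, following \cite{Turanova}. We give a different proof, which needs no smoothness. The second estimate below is the analogue of the Harnack inequality of \cite{BHR2}. Its proof is a coupling by change of measure, as in \cite{ATW}.

\begin{lemma}\label{L:finite}
Let $A<\infty$. There are $M,C$ and $q>1$ such that $v\le M$, and $\langle v\rangle\le Cv^{1/q}$ for $t\ge1$.
\end{lemma}

\begin{proof}
The weight $\omega=\omega_{z_0}$ satisfies $\iint\omega\le C$, $|\cL\omega|\le C\omega$ and the Neumann condition, uniformly in $z_0$. Hence $N=\iint v\omega$ obeys $N'\le CN-\iint v\langle v\rangle\omega$. Cut $[\ut,\infty)$ into intervals $J$ of length $A$. On each of them $\langle v\rangle\ge\int_Jv$, and $\omega(x,\cdot)$ varies by a bounded factor. Cauchy--Schwarz then gives $\iint v\langle v\rangle\omega\ge cN^2$. So $N\le C$, and Lemma~\ref{L:kernel} bounds $v$.

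It follows that $v(t)$ is comparable to $P_1v(t-1)$. Let $|\theta'-\theta|\le A$ and
\[
\Theta'_s=\ut+|\theta-\ut+\sqrt2W_s+(1-s)(\theta'-\theta)|.
\]
Then $\Theta'_1=\Theta_1$. The ratio of $\sigma'^2=2\int_0^1\Theta'$ to $\sigma^2=2\int_0^1\Theta$ and its inverse are at most $1+A/\ut$. With $a=(\theta'-\theta)/\sqrt2$, the Cameron--Martin formula gives
\[
P_1F(x,\theta')=\E_{(x,\theta)}\Big[e^{aW_1-a^2/2}\,\frac{G_{\sigma'}}{G_\sigma}(X_1-x)\,F(Y_1)\Big].
\]
The factor multiplying $F(Y_1)$ has a uniformly bounded moment of some order larger than $1$. For $0\le F\le M$, H\"older's inequality yields $P_1F(x,\theta')\le C(P_1F(x,\theta))^{1/q}$. Take $F=v(t-1)$ and integrate in $\theta'$.
\end{proof}

\begin{lemma}\label{L:infinite}
Let $A=\infty$.
\begin{enumerate}
\item[(a)] For $t\ge1$, $s\le t$ and every interval $J$ of length $\sqrt t$, we have $\int_J\rho(s,x)\,dx\le C\sqrt t$.
\item[(b)] $v(t,\cdot)\le C(1+t)$.
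\item[(c)] For each $K$ there is $C_K$ such that $v(t,x,\theta)\ge e^{-C_Kt}$ whenever $t$ is large, $|x|\le Kt^{3/2}$ and $t/2\le\theta\le2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\partial_s\rho=\partial_x^2\int\theta v\,d\theta+\rho-\rho^2$. By \eqref{e:tails}, $\int\theta v\,d\theta\le3t\rho+C$ for $s\le t$. Let $N(s)$ be the average of $\rho(s,\cdot)$ against the probability density proportional to $1/\cosh((x-x_0)/\sqrt t)$. Then $N'\le4N+C-N^2$, so $N\le C$.

(b) For $\theta_0\ge3t$ use \eqref{e:tails}. Otherwise use Lemma~\ref{L:kernel}, part (a), and $\omega_{z_0}\le C\sqrt{\theta_0}/(1+(x-x_0)^2)$.

(c) Let $N=\lfloor t\rfloor$ and $h=t/N$. For $1\le j\le N$ put
\[
B_j=\big\{(x',\theta'):\ |x'-(j/N)^{3/2}x|\le\sqrt j,\quad0\le\theta'-\ut-\tfrac jN(\theta-\ut)\le1\big\}.
\]
Traits in $B_j$ are of order $j$. Consecutive boxes differ by $O(\sqrt j)$ in position and by $O(1)$ in trait. So for $z\in B_{j+1}$, the event $E$ that $Y_h\in B_j$ and $cj\le\Theta\le Cj$ on $[0,h]$ has probability at least $p_0=p_0(K)>0$.

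Conditioning on $\Theta$ and using (a), we get $\E_z[\mathbf 1_E\,\rho((j+1)h-r,X_r)]\le Cr^{-1/2}$. Jensen's inequality in \eqref{e:FK} gives
\[
\inf_{B_{j+1}}v((j+1)h,\cdot)\ge p_0e^{-C/p_0}\inf_{B_j}v(jh,\cdot).
\]
Finally $(x,\theta)\in B_N$, while $\{h\}\times B_1$ stays in a fixed compact set on which $v>0$.
\end{proof}

\section{Proof of Theorem \ref{T:finite}}\label{S:finite}

\subsection{The phase function}

Write $|\nabla F|^2=\theta F_x^2+F_\theta^2$. Following \cite{BHR1}, let $Z(x,\theta)$ be the real root of $Z^3+3\theta Z=3x$, and let $r=\theta+Z^2$. Differentiation gives
\[
Z_x=\frac1r,\quad Z_\theta=-\frac Zr,\quad\cL Z=0,\quad|\nabla Z|^2=\frac1r,\quad|\nabla r|^2=1,\quad\cL r=\frac2r .
\]
Let $h(Z)=-\log\int_Z^\infty e^{-s^2}ds$, and define
\[
\varphi=\theta+h(Z)\quad\text{(front-like case)},\qquad\varphi=r+\log r\quad\text{(localised case)}.
\]

\begin{lemma}\label{L:phase}
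\begin{enumerate}
\item[(a)] $\cL\varphi=|\nabla\varphi|^2-1$, and this quantity is $O(1/\varphi)$ as $\varphi\to\infty$.
\item[(b)] $\varphi_\theta$ is bounded, and $\varphi_\theta\to-1$ when $\varphi\to\infty$ and $\theta/\varphi\to0$.
\item[(c)] For $x\ge1$, $\ \inf_\theta\varphi(x,\theta)=2(3x/4)^{2/3}+\frac{2k-3}3\log x+O(1)$.
\item[(d)] $\varphi\le C(1+\theta+x_+^{2/3})$, and $\theta+x_+$ is bounded on sublevel sets of $\varphi$. In the localised case, $x_+$ is replaced by $|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the front-like case. We have $h''=h'^2-2Zh'$, so
\[
\cL\varphi=\frac{h''}r,\qquad|\nabla\varphi|^2=1-\frac{2Zh'}r+\frac{h'^2}r=1+\frac{h''}r,\qquad\varphi_\theta=1-\frac{Zh'}r .
\]
As $Z\to+\infty$, $h'=2Z+O(1/Z)$. As $Z\to-\infty$, $h'=O(e^{-Z^2})$. So $h''$ is bounded. Moreover $\varphi=r+\log Z+O(1)$ for $Z\ge1$, and $\varphi=\theta+O(1)$ for $Z\le1$. This gives (a), (b) and (d).

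Since $r_\theta=(\theta-Z^2)/r$, for large $x$ the minimum of $r(x,\cdot)$ is $r_0=2(3x/4)^{2/3}$, and it is attained where $\theta=Z^2$. Evaluating $\varphi$ there gives the upper bound in (c). For the lower bound, note that $Z\ge x/r$. Thus $\varphi\ge r_0-\log r_0+\log x-C$ if $Z\ge1$, and $\varphi\ge x-C$ if $Z\le1$.

In the localised case, $\cL\varphi=|\nabla\varphi|^2-1=2/r+1/r^2$, and the other claims follow from the formulas for $r_\theta$ and $r_0$.
\end{proof}

Set $\xi=\varphi-2t+\frac32\log t$. We will prove the following estimate.

\begin{proposition}\label{P:finite}
For large $t$, we have $v\le C(1+\xi_+)e^{-\xi_+}$ everywhere, and $v\ge c(1+\xi_+)e^{-\xi_+}$ where $\xi\le2\sqrt t$.
\end{proposition}

This implies Theorem~\ref{T:finite}. Indeed, the main term in Lemma~\ref{L:phase}(c) increases with $x$. At $x=m(t)+y\sqrt t$, with $0\le y\le\sqrt t$, it equals $2t-\frac32\log t+y+O(1)$. The range $x\le1$ is covered by (d), and $\varphi$ is even in $x$ in the localised case.

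\subsection{Barriers}

For $\xi\ge1$ put $g=e^{-\xi^2/(4t)}$ and
\[
w_1=(\sqrt\xi-2t^{-1/4}\xi)g,\qquad w_2=\frac{t^2}{(t+\xi^2)^3},\qquad w_\pm=\xi g\pm(w_1+w_2),\qquad U_\pm=e^{-\xi}w_\pm .
\]

\begin{lemma}\label{L:barrier}
For $t$ large and $\xi\ge1$,
\[
\pm(\partial_t-\cL-1)U_\pm\ge ce^{-\xi}\Sigma,\qquad\Sigma:=(\xi^{-3/2}+t^{-5/4}\xi)g+w_2/t .
\]
\end{lemma}

\begin{proof}
Primes denote $\xi$-derivatives. Let $\cD w=w_t-w''-\frac3{2t}w$. By Lemma~\ref{L:phase}(a), any $w(t,\xi)$ satisfies
\[
e^\xi(\partial_t-\cL-1)(e^{-\xi}w)=\cD w+\Big(\frac3{2t}+\cL\varphi\Big)w'-(\cL\varphi)w'',\qquad\cL\varphi=O(1/t).
\]
We have $\cD(\xi g)=0$. By the weighted arithmetic--geometric mean inequality, $\sqrt\xi/t\le\frac15\xi^{-3/2}+\frac45t^{-5/4}\xi$. Therefore
\[
\cD w_1=\Big(\frac{\xi^{-3/2}}4-\frac{\sqrt\xi}{2t}+\frac{t^{-5/4}\xi}2\Big)g\ge\frac{\xi^{-3/2}+t^{-5/4}\xi}{10}\,g\ge\frac{t^{-3/4}}{10}\,g .
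\]
Next, $\cD w_2\ge w_2\big(\frac1{2t}-\frac C{t+\xi^2}\big)$. This is at least $w_2/(4t)$ for $\xi\ge C_1\sqrt t$, and it is $O(t^{-2})=o(t^{-3/4}g)$ otherwise. So $\cD(w_1+w_2)\ge c\Sigma$.

It remains to see that $(|w_\pm'|+|w_\pm''|)/t=o(\Sigma)$. The term $w_2$ contributes $O(t^{-3/2}w_2)$. The Gaussian terms contribute $O(t^{-4/5}g)$ for $\xi\le t^{3/5}$, and $o(w_2/t)$ for $\xi\ge t^{3/5}$.
\end{proof}

Below, $t_0$ is a fixed large time. The comparison principle is valid on our unbounded domains, because the functions compared are bounded and $e^{Ct}(1+x^2+(\theta-\ut)^2)$ is a supersolution.

\subsection{Upper bound}

We work in $\{t\ge t_0,\ \xi\ge40\}$, where $|w_+'|\le w_+/10$. By Lemma~\ref{L:phase}(b), $\partial_\theta U_+/U_+$ is bounded there, and it lies in $[0.8,1.2]$ when $\theta\le\sqrt t$.

To correct the boundary condition, let $b(\theta)=1+4e^{-3(\theta-\ut)/2}$. At $\theta=\ut$ we have $\partial_\theta(bU_+)=5\partial_\theta U_+-6U_+\le0$. In the interior,
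\[
(\partial_t-\cL-1)(bU_+)\ge ce^{-\xi}\Sigma+(b-1)\big(3\partial_\theta U_+-\tfrac94U_+\big).
\]
The last term is nonnegative for $\theta\le\sqrt t$. Elsewhere it is $O(e^{-\sqrt t}U_+)$, whereas $e^{-\xi}\Sigma\ge ct^{-5/4}U_+$. So $bU_+$ is a supersolution of the linearised equation.

On $\{\xi=40\}$ we have $U_+\ge c$ and $v\le M$. At time $t_0$ we have $U_+\ge ce^{-2\varphi}$. By \eqref{e:tails}, $v(t_0)\le Ce^{-c\theta^2-cx_+}$, with $|x|$ in place of $x_+$ in the localised case. So $v(t_0)\le CU_+(t_0)$ by Lemma~\ref{L:phase}(d). Comparison gives $v\le CbU_+\le C\xi e^{-\xi}$ for $\xi\ge40$.

\subsection{Lower bound}

As $t\to\infty$, $U_-(t,\cdot)$ converges in $C^2_{\rm loc}$ to $e^{-\xi}(\xi-\sqrt\xi)$, and $\partial_tU_-\to0$ locally uniformly at fixed $\xi$. The logarithm of the limit has negative second derivative on $(1,\infty)$. So $U_-(t,\cdot)$ has a nondegenerate local maximum $\ell(t)$ at a point $\xi_*(t)$, where $\xi_*$ converges to a limit larger than $1$, $\ell$ converges to a positive limit, and $\ell'\to0$.

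Moreover $U_-$ decreases in $\xi$ on $\{\xi>\xi_*,\,U_->0\}$. On bounded ranges of $\xi$ this follows from the convergence. For $C\le\xi\le5\sqrt t$ it follows from $w_-\ge c\xi$ and $|w_-'|\le C$. For $\xi\ge5\sqrt t$, positivity of $U_-$ means $w_2<\xi g-w_1$, and then $w_-'\le(\xi g-w_1)(\frac8\xi-\frac\xi{2t})<0$.

For a small $\delta>0$, define $\underline v=\delta\ell(t)$ where $\xi\le\xi_*(t)$, and $\underline v=\delta\max(U_-,0)$ elsewhere. The two pieces match in $C^1$. By the monotonicity just proved and Lemma~\ref{L:phase}(b), $\partial_\theta\underline v\ge0$ at $\theta=\ut$.

We claim that $\underline v$ is a subsolution of $\partial_tf=\cL f+f-Cf^{1+1/q}$. On the flat piece this holds because $\ell'\le\ell/2$. On the other piece it follows from Lemma~\ref{L:barrier}, because $w_-\le2\xi g$ and $C\delta^{1/q}e^{-\xi/q}\xi^2g\le c\xi^{-3/2}g$ for small $\delta$. By Lemma~\ref{L:finite}, $v$ is a supersolution of the same equation.

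The support of $\underline v(t_0)$ lies in a sublevel set of $\varphi$. On this set $v(t_0)\ge cP_{t_0}v_0$ is bounded away from zero, by Lemma~\ref{L:phase}(d) and the assumption on $v_0$. So $v\ge\underline v$ if $\delta$ is small. This proves Proposition~\ref{P:finite}, and Theorem~\ref{T:finite} with it. \qed

\section{Identifying the relevant trajectories}\label{S:paths}

From now on $A=\infty$. The variational problem studied here comes from \cite{CHMT}, where its convexity is exploited and its minimisers are computed. We prove directly the few facts that we need. All paths in this section are defined on $[0,1]$ and have $\theta(0)=0$.

By Cauchy--Schwarz, $(x(1)-x(0))^2\le4I_x\int\theta$. Also $\int\theta=\int(1-s)\dot\theta\le(4I_\theta/3)^{1/2}$. If $\theta(1)=0$, then $\int\theta=\int(\frac12-s)\dot\theta\le(I_\theta/3)^{1/2}$. Optimising under the constraint $I\le1$ gives
\begin{equation}\label{e:linear}
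x(1)-x(0)\le\tfrac43,\qquad\text{and}\qquad x(1)-x(0)\le\tfrac{2\sqrt2}3\quad\text{if }\theta(1)=0 .
\end{equation}
The path $(\alpha s^{3/2},s(2-s))$ has action $\frac13+\frac9{16}\alpha^2\log2$. Hence $1.3<\alpha^*\le4/3$.

The map $(x,\theta)\mapsto(\ell^{3/2}x,\ell\theta)$ multiplies $I$ by $\ell^2$. So the least action of an $\alpha^*$-admissible path is $1$. It is attained at some $\gamma^*=(x^*,\theta^*)$, since $I$ is a good rate function. The function $\theta^*$ is unique, because $I_x$ is jointly convex and $I_\theta$ is strictly convex. We set $\kappa=\theta^*(1)$.

Given a path of finite action with $x(1)>x(0)$, we \emph{normalise} it as follows. First replace $\theta$ by its least concave nondecreasing majorant. Then multiply $\theta$ by the constant that makes $I_x=2I_\theta$. Each operation strictly decreases $I$ unless it leaves $\theta$ unchanged. In particular $\gamma^*$ is normalised. A normalised path with $I\le1$ has $I_x\le\frac23$ and $I_\theta\le\frac13$, so
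\begin{equation}\label{e:normal}
\tfrac38\big(x(1)-x(0)\big)^2\le\theta(1)\le\tfrac2{\sqrt3},\qquad\text{and $\theta(s)/s$ is nonincreasing}.
\end{equation}

The next lemma says that it does not pay to go behind the front. It is a variant of a result of \cite{CHMT}, with no penalty in the region $x\le0$.

\begin{lemma}\label{L:penalty}
Let $\alpha>0$, $x(0)\le0$, $x(1)\ge\alpha$, and
\[
I(\gamma)+\big|\{s:0<x(s)<\alpha s^{3/2}\}\big|\le1 .
\]
Then there is an $\alpha$-admissible path $\tilde\gamma$ with $\tilde x(1)=x(1)$ and $I(\tilde\gamma)\le1$. If $I(\tilde\gamma)=1$, then $\tilde\theta=\theta$.
\end{lemma}

\begin{proof}
Normalise $\gamma$, so that $\theta(s)\ge\frac38\alpha^2s$. Let $\bar x(s)=\alpha s^{3/2}$. Let $s_1$ be the last time at which $x\le0$, and let $s_2\ge s_1$ be the next time at which $x\ge\bar x$. Put $\tilde x=\bar x$ on $[0,s_2]$ and $\tilde x=\max(x,\bar x)$ afterwards. It suffices to show that $I_x$ increases by at most the penalty term.

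Suppose $s_2>0$, and let $\eta=\theta(s_2)/s_2\ge\frac38\alpha^2$. On $[0,s_2]$, the old value of $I_x$ plus the penalty is at least
\[
\frac{\bar x(s_2)^2}{4\theta(s_2)(s_2-s_1)}+(s_2-s_1)\ge\frac{\alpha s_2}{\sqrt\eta}.
\]
The new value of $I_x$ is at most $9\alpha^2s_2/(16\eta)$. This is smaller, because $\sqrt{3/8}>9/16$.

Now let $J\subset(s_2,1)$ be a component of $\{x<\bar x\}$, and put $h=\dot{\bar x}/(2\theta)$. Since $\theta/s$ is nonincreasing, $-\dot h\le h/(2s)$. As $0<x<\bar x$ on $J$,
\[
\int_J\frac{\dot{\bar x}^2-\dot x^2}{4\theta}\le\int_Jh(\dot{\bar x}-\dot x)=-\int_J\dot h(\bar x-x)\le\int_J\frac{h\bar x}{2s}=\int_J\frac{3\alpha^2s}{8\theta}\le|J| .
\]
If $I(\tilde\gamma)=1$, the normalisation did not decrease $I$, so it did not change $\theta$.
\end{proof}

\begin{lemma}\label{L:stable}
We have $x^*(1)=\alpha^*$. Moreover, let $0<\alpha_-\le\alpha_+$, and suppose that some $\alpha_-$-admissible path $\gamma$ has $I(\gamma)\le1$ and $x(1)\ge\alpha_+$. Then $\alpha_-+\alpha_+\le2\alpha^*$.
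\end{lemma}

\begin{proof}
Let $p=\dot x^*/(2\theta^*)$. Variations of $\theta^*$ give $\dot\theta^*(s)=2\int_s^1p^2$. Variations of $x^*$ give $p(s)=\lambda([s,1])$ for a.e.\ $s$, where $\lambda$ is a nonnegative measure on $(0,1]$ carried by the contact set $\{x^*(s)=\alpha^*s^{3/2}\}$.

If $x^*(1)>\alpha^*$, then $p$ would vanish after the last contact time $\tau\in[0,1)$. This would give $x^*(1)=\alpha^*\tau^{3/2}$, a contradiction. So $x^*(1)=\alpha^*$.

We claim that $\dot x^*(1-)\ge\alpha^*$. If contact times accumulate at $1$, then $\dot x^*(1-)=\frac32\alpha^*$. Otherwise $p$ is constant on a last interval $(\tau,1)$ without contact, where $\dot x^*=2p\theta^*$ is nondecreasing. Then $\dot x^*(1-)\ge\alpha^*(1-\tau^{3/2})/(1-\tau)\ge\alpha^*$. By \eqref{e:normal}, it follows that
\[
\sigma:=\tfrac34\alpha^*\lambda(\{1\})\ge\frac{3(\alpha^*)^2}{8\theta^*(1)}\ge\frac{3\sqrt3}{16}(1.3)^2>\frac12 .
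\]

Next, $\int\alpha^*s^{3/2}d\lambda=\int x^*d\lambda=\int p\dot x^*=2I_x(\gamma^*)=\frac43$. We use the inequality $\dot x^2/(4\theta)\ge p\dot x-p^2\theta$, which is an equality for $\gamma^*$, together with
\[
I_\theta(\gamma)-I_\theta(\gamma^*)\ge\tfrac12\int\dot\theta^*(\dot\theta-\dot\theta^*)=\int p^2(\theta-\theta^*).
\]
They give $1\ge I(\gamma)\ge1+\int(x-x^*)\,d\lambda$. Thus
\[
\frac43\ge\int x\,d\lambda\ge\frac4{3\alpha^*}\big(\sigma\alpha_++(1-\sigma)\alpha_-\big)\ge\frac4{3\alpha^*}\cdot\frac{\alpha_++\alpha_-}2 .\qedhere
\]
\end{proof}

\begin{rmk}\label{R:same}
In \cite{CHMT}, $\alpha^*$ is the largest $\alpha$ for which some path from $(0,0)$ to $\{x=\alpha\}$ has $I+|\{s:x(s)<\alpha s^{3/2}\}|\le1$. By Lemmas~\ref{L:penalty} and~\ref{L:stable}, the two definitions agree.
\end{rmk}

\section{A model without mutations}\label{S:neutral}

On time intervals of order $1$, near a large time $n$, positions vary on the scale $\sqrt n$ and the ratio $\eta=\theta/n$ is frozen. This leads to the following system on $\R^2$.

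\smallskip
Model (Neu):
\[
\partial_sf_\eta=\eta\,\partial_y^2f_\eta+Vf_\eta,\qquad V=1-\rho,\qquad\rho=\int f_\eta\,\mu(d\eta).
\]
Here $\mu$ is a probability measure on $[a,b]\subset(0,\infty)$, and $(f_\eta)$ is a measurable family of positive classical solutions with $\sup_\eta f_\eta=O(e^{|s|+|y|})$. We assume that $\rho$ is continuous, $0<c_0\le\rho\le M$ and $|\rho_y|\le M$. In this section, constants depend only on $a,b,c_0,M$.

A channel in which $\rho$ stays away from $1$, crossing the square $[-L,L]^2$, would contribute at least $cL$ to $\iint V^2$. The next result excludes this.

\begin{proposition}\label{P:channel}
Uniformly over solutions of {\rm(Neu)}, $\displaystyle\ \frac1L\int_{-L}^L\int_{-L}^LV^2\,dy\,ds\to0$ as $L\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1. Comparison with free diffusion.}
Fix a starting time $s_0$ and write $r=s-s_0$. Set
\[
\tilde f_\eta(s)=e^{r\eta\partial_y^2}f_\eta(s_0),\quad\nu=\int\tilde f_\eta\,d\mu,\quad\nu_1=\int\eta\tilde f_\eta\,d\mu,\quad\rho_1=\int\eta f_\eta\,d\mu .
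\]
Then $\partial_s\nu=\partial_y^2\nu_1$ and $\partial_s\rho=\partial_y^2\rho_1+\rho V$. Bounds on Gaussian kernels give
\begin{equation}\label{e:nu}
c\le\nu\le C,\qquad|\partial_y^j\nu|+|\partial_y^j\nu_1|\le Cr^{-j/2}\quad(j=1,2).
\end{equation}
We also have a square function estimate: for $j=1,2$ and every interval $J$ of length $4L$,
\begin{equation}\label{e:LP}
\int_0^{3L^2}r^{j-1}\,\frac1L\int_J\big(|\partial_y^j\nu|^2+|\partial_y^j\nu_1|^2\big)\,dy\,dr\le C .
\end{equation}
To prove it, let $h_\eta$ be the restriction of $f_\eta(s_0)$ to the points within distance $L$ of $J$. The rest of $f_\eta(s_0)$ contributes $O(L^{-j})$ to the derivatives on $J$, which is acceptable. By Plancherel's theorem and because $h_\eta\ge0$,
\[
\int_0^\infty r^{j-1}\Big\|\partial_y^j\!\int e^{r\eta\partial_y^2}h_\eta\,d\mu\Big\|_{L^2}^2dr
=\iint\frac{(h_\eta,h_{\eta'})_{L^2}}{(\eta+\eta')^j}\,d\mu\,d\mu\le C\Big\|\int h_\eta\,d\mu\Big\|_{L^2}^2\le CL .
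\]
The same computation applies to $\eta h_\eta$, and \eqref{e:LP} follows.

Consider the relative entropy $e_\eta=\tilde f_\eta\log(\tilde f_\eta/f_\eta)-\tilde f_\eta+f_\eta\ge0$. It satisfies
\[
\partial_se_\eta-\eta\partial_y^2e_\eta+\eta\tilde f_\eta\big|\partial_y\log(\tilde f_\eta/f_\eta)\big|^2=V(f_\eta-\tilde f_\eta).
\]
Let $E=\int e_\eta\,d\mu$ and $F=\int\eta\tilde f_\eta|\partial_y\log(\tilde f_\eta/f_\eta)|^2d\mu$. Since $|\log(\tilde f_\eta/f_\eta)|\le Cr$, the function $E$ is bounded on bounded time intervals and vanishes at $s_0$. For a smooth weight $\chi(y)\ge0$ that decays exponentially with its derivatives, we obtain
\begin{equation}\label{e:entropy}
\int E(s)\chi+\int_{s_0}^s\!\!\int F\chi\le b\int_{s_0}^s\!\!\int E|\chi''|+\int_{s_0}^s\!\!\int V(\rho-\nu)\chi .
\end{equation}
Now $V(\rho-\nu)=-\nu V^2+(1-\nu)\rho V$, and $\rho V=-\partial_sV-\partial_y^2\rho_1$. So for $s_0<s_1<s_2$, with time integrals taken over $[s_1,s_2]$,
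\begin{equation}\label{e:source}
\iint V(\rho-\nu)\chi=-\iint\nu V^2\chi+\Big[\int(\nu-1)V\chi\Big]_{s_1}^{s_2}-\iint V\chi\,\partial_y^2\nu_1+\iint\rho_1\,\partial_y^2\big((\nu-1)\chi\big).
\end{equation}

Take $\chi=\chi_0:=1/(L\cosh(y/L))$. By \eqref{e:LP} and Cauchy--Schwarz,
\[
\int_1^{3L^2}\!\!\int\big(|\partial_y^2\nu|+|\partial_y^2\nu_1|\big)\chi_0\,dy\,dr\le C\Big(\int_1^{3L^2}\frac{dr}r\Big)^{1/2}\le C\sqrt{\log L}.
\]
We apply \eqref{e:source} from time $s_0+1$ on. The first unit of time contributes $O(1)$ to \eqref{e:entropy}, and so do the boundary terms and the terms containing $\chi_0'$ or $\chi_0''$ in \eqref{e:source}. Since $|\chi_0''|\le\chi_0/L^2$, Gronwall's lemma gives
\begin{equation}\label{e:budget}
\int E(s)\chi_0+\int_{s_0}^s\!\!\int(F+V^2)\chi_0\le C\sqrt{\log L}\qquad\text{for }s_0\le s\le s_0+3L^2 .
\end{equation}
What matters is that this bound is $o(\log L)$.

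\medskip
\emph{Step 2. Choice of a species and of a time scale.}
Write $\|g\|^2=L^{-1}\int_{-2L}^{2L}g^2dy$. Apply Step~1 with $s_0=-2L^2$, and let $w_\eta=L^{-1}\int_{-L}^Lf_\eta(s_0,y)\,dy$. Then $\int w_\eta\,d\mu\ge c$. For $|s|\le L^2$ and $|y|\le2L$, Gaussian kernel bounds give
\[
\tilde f_\eta\ge cw_\eta,\qquad\int\tilde f_\eta|\partial_y\log\tilde f_\eta|^2d\mu\le C/L^2 .
\]
So \eqref{e:budget} implies $\int w_\eta\int_{-L^2}^{L^2}\|\partial_y\log f_\eta\|^2ds\,d\mu\le C\sqrt{\log L}$. We can therefore fix one value of $\eta$ for which $\psi=-\log f_\eta$ satisfies
\[
\int_{-L^2}^{L^2}D(s)\,ds\le C\sqrt{\log L},\qquad D:=\|\psi_y\|^2+\|V\|^2 .
\]

Fix $K\ge4$. Below, $o(1)$ refers to $L\to\infty$ with $K$ fixed, and $c,C$ do not depend on $K$. Consider the values $T=L(2K)^j\le L^{3/2}$, $j\ge0$. There are at least $\log L/(2\log2K)$ of them, so one satisfies
\[
\int_{T\le|s|\le2KT}D\,ds\le\delta,\qquad\delta:=\frac{C\log2K}{\sqrt{\log L}}=o(1).
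\]
Choose a new starting time $s_0\in[-2KT,-KT]$, and times $s_1\in[-2T,-T]$ and $s_2\in[T,2T]$, such that $D(s_i)\le\delta/T$ for $i=0,1,2$.

\medskip
\emph{Step 3. Restarting the entropy.}
We use Step~1 with the new $s_0$. Let $\chi=L^{-1}\zeta(y/L)$, where $0\le\zeta\in C_c^\infty(-2,2)$ and $\zeta=1$ on $[-1,1]$. By \eqref{e:budget}, the term of \eqref{e:entropy} containing $\chi''$ is at most $CKTL^{-2}\sqrt{\log L}=o(1)$ up to time $s_2$. The left side of \eqref{e:entropy} is nonnegative, so
\begin{equation}\label{e:sign}
\int_{s_0}^{s_2}\!\!\int V(\rho-\nu)\chi\ge-o(1).
\end{equation}
The interval $[s_1,s_2]$ has length at most $4T$, and $r\ge KT/2$ on it. So \eqref{e:source} and \eqref{e:nu} give
\begin{equation}\label{e:late}
\int_{s_1}^{s_2}\!\!\int V(\rho-\nu)\chi\le-c\int_{s_1}^{s_2}\!\!\int V^2\chi+\frac CK+o(1).
\end{equation}

On $[s_0,s_1]$ we use instead $V(\rho-\nu)\le V(1-\nu)$ and $V=-\psi_s+\eta\psi_{yy}-\eta\psi_y^2$. With time integrals over $[s_0,s_1]$,
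\begin{equation}\label{e:early}
\begin{split}
\iint V(1-\nu)\chi={}&\Big[\int\psi(\nu-1)\chi\Big]_{s_0}^{s_1}+\iint(\partial_y\nu_1)(\psi\chi)_y\\
&+\eta\iint\psi_y\big((\nu-1)\chi\big)_y+\eta\iint\psi_y^2(\nu-1)\chi .
\end{split}
\end{equation}
Subtract a constant from $\psi$ so that $\int\psi(s_0)\chi=0$. The identity
\[
\frac d{ds}\int(\psi+\rho)\chi=-\int(\eta\psi_y^2+V^2)\chi-\eta\int\psi_y\chi'+\int\rho_1\chi''
\]
shows that $|\int\psi\chi|\le C$ on $[s_0,s_1]$, for $L$ large. Poincar\'e's inequality then gives $\|\psi\|\le C+CL\|\psi_y\|$. By Cauchy--Schwarz and \eqref{e:LP} with $j=1$, the three double integrals on the right of \eqref{e:early} are bounded by
\[
C\big(\sqrt\delta+\sqrt{KT}/L+\delta\big)=o(1).
\]
For the boundary terms, write $\nu(s)-1=-V(s_0)+\partial_y\int_{s_0}^s\partial_y\nu_1$. The last integral is $O(\sqrt{KT})$ by \eqref{e:nu}. After an integration by parts in $y$, each boundary term is bounded by
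\[
C\big(1+L\sqrt{\delta/T}\big)\sqrt{\delta/T}+C\big(\sqrt{\delta/T}+1/L\big)\sqrt{KT}.
\]
This is $o(1)$, because $L\le T\le L^{3/2}$. So \eqref{e:early} is $o(1)$.

Combining this with \eqref{e:sign} and \eqref{e:late} gives $\int_{s_1}^{s_2}\int V^2\chi\le C/K+o(1)$. Since $[-L,L]\subset[s_1,s_2]$ and $K$ is arbitrary, the proposition follows.
\end{proof}

\section{The large-scale limit}\label{S:limit}

For real $n\ge1$, put $v^n(t,x,\theta)=v(nt,n^{3/2}x,n\theta)$, and define $\rho^n$ and $V^n$ in the same way. For $t>0$ and $z\in\R\times[0,\infty)$, let
\[
u(t,z)=\liminf_{n\to\infty,\ (t',z')\to(t,z)}\ -\frac1n\log v^n(t',z').
\]
Set $u(0,x,\theta)=0$ if $x\le0$ and $\theta=0$, and $u(0,x,\theta)=+\infty$ otherwise.

For $t>0$ the function $u$ is lower semicontinuous, and it is nonnegative by Lemma~\ref{L:infinite}(b). Since the $\liminf$ is over all real $n$, we may take $t'=t$ in its definition, and
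\[
u(\ell t,\ell^{3/2}x,\ell\theta)=\ell\,u(t,x,\theta)\qquad(\ell>0).
\]
If $u>0$ on a compact set, then $v^n\le e^{-cn}$ on a neighbourhood of this set for all large $n$.

\begin{definition}
An open set $\cO\subset(0,\infty)\times\R$ is \emph{saturated} if the following holds. For every compact $\cK\subset\cO$, every $K\ge1$ and every $\eps>0$, there is $T\ge1$ such that
\[
\int_{-T}^0\ \sup_{|y|\le KT}\big|V(nt+s,\,n^{3/2}x+\sqrt n\,y)\big|\,ds\le\eps T
\]
for all large $n$ and all $(t,x)\in\cK$.
\end{definition}

\begin{lemma}\label{L:DP}
Let $\cO$ be saturated, $0\le s<t$ and $u(t,z)<\infty$. Then there is a path $\gamma$ on $[s,t]$ with $\gamma(t)=z$ and
\[
u(s,\gamma(s))+I(\gamma)\le u(t,z)+\tau(\gamma),\qquad\tau(\gamma):=\big|\{r\in[s,t]:(r,x(r))\notin\cO\}\big| .
\]
\end{lemma}

\begin{proof}
Take $n\to\infty$ and $z_n\to z$ with $-\frac1n\log v^n(t,z_n)\to u(t,z)$. By \eqref{e:FK},
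\[
v^n(t,z_n)=\E\Big[v^n(s,\Gamma_n(s))\exp\Big(n\int_s^tV^n(r,\Gamma_n(r))\,dr\Big)\Big].
\]
On paths ending at $z$, the functional $u(s,\gamma(s))+I(\gamma)-\tau(\gamma)$ is lower semicontinuous and has compact sublevel sets. So it attains its minimum, and we must show that this minimum is at most $u(t,z)$.

Recall that $V\le1$ and $v^n\le Cn$ on $[0,t]$. As in the proof of Varadhan's lemma \cite{DZ}, we cover a large sublevel set of $I$ by finitely many small neighbourhoods. It then suffices to prove the following claim. For every path $\gamma$ and all $\eps,R>0$, there is a neighbourhood $U$ of $\gamma$ such that, for large $n$,
\[
\P\Big(\Gamma_n\in U,\ \int_s^tV^n(r,\Gamma_n(r))\,dr>\tau(\gamma)+(3+t)\eps\Big)\le e^{-Rn}.
\]

Choose a compact $\cK\subset\cO$, a finite union of time intervals of total length at least $t-s-\tau(\gamma)-\eps$, and a bounded neighbourhood $U$, so that all paths of $U$ have $(r,x(r))\in\cK$ during these intervals. Let $R_1$ bound the traits of the paths in $U$. Cut the intervals into steps of length $T/n$, with a remainder of length $O(T/n)$. Call a step \emph{wild} if the unscaled process $X$ moves by more than $KT\sqrt n$ from its position at the start of the step.

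Condition on $\Theta$, and suppose that $\Theta\le R_1n$. Then the steps are wild independently, each with probability at most $2e^{-K^2T/(4R_1)}$. So the probability that $\Gamma_n\in U$ and at least $\eps n/T$ steps are wild is at most
\[
2^{nt/T}\big(2e^{-K^2T/(4R_1)}\big)^{\eps n/T}.
\]
Fix $K$ so large that this is at most $e^{-Rn}$ for every $T\ge1$. Then take $T$ from the definition of a saturated set. Each step that is not wild contributes at most $\eps T/n$ to the integral, and $V\le1$ at all other times. The claim follows.
\end{proof}

We now define
\begin{align*}
\alpha_+&=\max\big(\{\alpha^*\}\cup\{x:u(1,x,\theta)=0\text{ for some }\theta\}\big),&\alpha_-&=(\alpha^*)^2/\alpha_+,\\
\beta&=\max\big(\{0\}\cup\{x:u(1,x,0)=0\}\big),&\cG&=\{(t,x):\beta t^{3/2}<x<\alpha_-t^{3/2}\}.
\end{align*}
The zeros of $u(1,\cdot)$ form a closed set, bounded in $\theta$ by \eqref{e:tails}. The empty set is saturated, so Lemma~\ref{L:DP} with $s=0$ and \eqref{e:linear} show that the maxima exist and that
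\begin{equation}\label{e:order}
\beta\le\tfrac{2\sqrt2}3<\tfrac34(1.3)^2<\alpha_-\le\alpha^*\le\alpha_+\le\tfrac43 .
\end{equation}
By \eqref{e:tails}, $\rho^n\le e^{-cn}$ on compact subsets of $\{t>0,\,x>\alpha_+t^{3/2}\}$. Beyond $\beta t^{3/2}$ there are essentially no slow individuals, and this gives local regularity.

\begin{lemma}\label{L:regular}
Let $\cK$ be a compact subset of $\{t>0,\,x>\beta t^{3/2}\}$. There are $0<a<b$ and $c,M>0$ such that, for large $n$, at all points $(nt,n^{3/2}x)$ with $(t,x)$ in a neighbourhood of $\cK$,
\[
\int_{\theta\notin[an,bn]}v\,d\theta\le e^{-cn},\qquad\rho\le M,\qquad\Big|\partial_x\int\zeta(\theta/n)\,v\,d\theta\Big|\le\frac M{\sqrt n}\quad\text{whenever }|\zeta|\le1 .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{e:tails} and from $u(t,x,0)>0$ on $\cK$. By the symmetry of $P_r$,
\[
\int\zeta(\theta/n)P_rg(x,\theta)\,d\theta=\int\E_\theta\big[\zeta(\Theta_r/n)\,(G_\sigma*g(\cdot,\theta))(x)\big]\,d\theta,\qquad\sigma^2=2\int_0^r\Theta .
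\]
We use this for $0<r\le1$, with $g$ equal to $v$ or $Vv$ at a time near $nt$. By Lemma~\ref{L:infinite}(b) and \eqref{e:tails}, $\int\sup_x|g|\,d\theta$ is bounded by a power of $n$.

We always have $\sigma^2\ge2\ut r$. For $\theta\in[an,bn]$ we have $anr\le\sigma^2\le4bnr$, except with probability $O(e^{-cn^2})$. The other traits contribute an exponentially small amount. Indeed, their mass is exponentially small near $\cK$, the mass of large traits is exponentially small everywhere, and a trait $\theta\le an$ moves by $cn^{3/2}$ with probability $O(e^{-c'n^2})$. So, near $\cK$ and for $j=0,1$,
\[
\Big|\partial_x^j\int\zeta(\theta/n)P_rg\,d\theta\Big|\le C(nr)^{-j/2}\,G_{\sqrt{Cnr}}*\int|g|\,d\theta+Cr^{-j/2}e^{-cn}.
\]
Take $j=0$ and $r=1$. With $v(s+1)\le eP_1v(s)$ and Lemma~\ref{L:infinite}(a), we get $\rho\le M$. Then take $j=1$ in Duhamel's formula $v(s+1)=P_1v(s)+\int_0^1P_r(Vv)(s+1-r)\,dr$. This gives the last bound on a smaller neighbourhood.
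\end{proof}

\section{Proof of the lower bound for $A=\infty$}\label{S:lower}

\begin{lemma}\label{L:mass}
For each $(t,x)\in\cG$ there are $R,c>0$ such that
\[
\int_{-R}^R\rho(nt',n^{3/2}x'+\sqrt n\,y)\,dy\ge c
\]
for all large $n$ and all $(t',x')$ in a neighbourhood of $(t,x)$.
\end{lemma}

\begin{proof}
We first bring some mass to $x$ along a path that stays ahead of the front. We then let this mass grow in place.

Since $x<\alpha_-t^{3/2}$, we can choose $\alpha>\alpha_+$ with $t_*:=(\alpha x/(\alpha^*)^2)^{2/3}<t$. Fix $\eps>0$ with $\eps(1+t)<t-t_*$. Choose $K$ such that $\alpha s^{3/2}+K>\alpha_+(s+1)^{3/2}$ for all $s\ge0$. For small $s_0>0$, define $\tau$ by $\alpha\tau^{3/2}+Ks_0^{3/2}=x$. Let $\ell=(\alpha/\alpha^*)^{2/3}$ and $t_1=s_0+\tau$, and consider
\[
\gamma(s_0+s)=\Big(Ks_0^{3/2}+(\ell\tau)^{3/2}x^*(s/\tau),\ s_0+\ell\tau\,\theta^*(s/\tau)\Big),\qquad0\le s\le\tau .
\]
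This path ends at position $x$ at time $t_1$, and $I(\gamma)\le\ell^2\tau\le t_*$. It stays strictly ahead of the curve $\alpha_+s^{3/2}$, so $V^n\to1$ uniformly near it. Near $\gamma(s_0)$ we have $v^n(s_0,\cdot)\ge e^{-C_{2K}s_0n}$ by Lemma~\ref{L:infinite}(c). Formula \eqref{e:FK} and the large deviation lower bound give
\[
\liminf_{n\to\infty}\frac1n\log v^n(t_1,z_n)\ge\tau-t_*-C_{2K}s_0\qquad\text{whenever }z_n\to\gamma(t_1).
\]
So, if $s_0$ is small, then $t_1<t$, and $v^n(t_1,\cdot)\ge e^{n(t_1-t_*-\eps)}$ on a neighbourhood of $\gamma(t_1)$ for all large $n$.

Apply Lemma~\ref{L:regular} to the segment $[t_1,t]\times\{x\}$, increasing $b$ so that it exceeds the trait of $\gamma(t_1)$. For $nt_1\le s\le nt'$ let
\[
N(s)=\int_{-R}^R\int_{\ut}^{\ut+2bn}v(s,n^{3/2}x'+\sqrt n\,y,\theta)\,\cos\frac{\pi y}{2R}\,\cos\frac{\pi(\theta-\ut)}{4bn}\,d\theta\,dy ,
\]
and let $\bar\rho(s)$ be the maximum of $\rho$ on the same spatial window. We integrate by parts, and the boundary terms are nonnegative. For $R$ and $n$ large we get $N'\ge(1-\bar\rho-\eps/2)N$.

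If $\bar\rho\le\eps/2$, then $N'\ge(1-\eps)N$. If $\bar\rho>\eps/2$, the three bounds of Lemma~\ref{L:regular} give $N\ge c$. Hence
\[
N(nt')\ge\min\big(c,\ N(nt_1)e^{(1-\eps)n(t'-t_1)}\big)\ge\min\big(c,\ e^{n(t'-t_*-\eps-\eps t')}\big)=c
\]
for $t'$ near $t$ and $n$ large.
\end{proof}

\begin{lemma}\label{L:micro}
Let $\cK\subset\cG$ be compact, and let $(t_n,x_n)\in\cK$ converge to $(t,x)$ along a sequence $n\to\infty$. Then a subsequence of $\rho(nt_n+s,n^{3/2}x_n+\sqrt n\,y)$ converges locally uniformly to the total density of a solution of {\rm(Neu)}. The constants $a,b,c_0,M$ depend only on $\cK$, and $\mu$ is carried by $\{\eta:u(t,x,\eta)=0\}$.
\end{lemma}

\begin{proof}
For $\zeta\in C_c^\infty(0,\infty)$, put $\rho_n[\zeta](s,y)=\int\zeta(\theta/n)\,v(nt_n+s,n^{3/2}x_n+\sqrt n\,y,\theta)\,d\theta$. For large $n$,
\[
\partial_s\rho_n[\zeta]=\partial_y^2\rho_n[\eta\zeta]+V\rho_n[\zeta]+n^{-2}\rho_n[\zeta''].
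\]
By Lemma~\ref{L:regular}, these functions are locally bounded and uniformly Lipschitz in $y$. The equation then makes them equicontinuous in $s$.

Along a subsequence, they converge locally uniformly to $\int\zeta(\eta)F(s,y,d\eta)$. Here the $F(s,y,\cdot)$ are measures carried by $[a,b]\cap\{\eta:u(t,x,\eta)=0\}$. Their total mass, which we again call $\rho$, is the limit of the total densities. It satisfies $\rho\le M$ and $|\rho_y|\le M$. By Lemma~\ref{L:mass} and compactness of $\cK$, at every time it has integral at least $c$ on every interval of length $2R$. Moreover $\partial_sF=\eta\partial_y^2F+(1-\rho)F$ in the sense of distributions.

Let $\mu$ be the normalised $\eta$-marginal of $e^{-|s|-|y|}F\,ds\,dy$, and disintegrate $F\,ds\,dy=f_\eta(ds\,dy)\,\mu(d\eta)$. For $\mu$-a.e.\ $\eta$, the measure $f_\eta$ solves the equation in (Neu), and $\iint e^{-|s|-|y|}f_\eta$ is a positive constant independent of $\eta$. By interior parabolic regularity, $f_\eta$ is a classical solution and $\sup_\eta f_\eta=O(e^{|s|+|y|})$.

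Since $1-\rho$ is bounded, $f_\eta(s+r)$ is comparable to $e^{r\eta\partial_y^2}f_\eta(s)$ for bounded $r>0$. This shows that $f_\eta>0$. With $r=1$ and the lower bound on intervals, it also gives $\rho\ge c_0$.
\end{proof}

\begin{proposition}\label{P:saturated}
The set $\cG$ is saturated.
\end{proposition}

\begin{proof}
Fix $\cK,K,\eps$, and put $L=KT+1$. For a solution of (Neu), the Lipschitz bound gives $\sup_{|y|\le KT}|V|^3\le C\int_{-L}^LV^2dy$. By H\"older's inequality and Proposition~\ref{P:channel}, there is $T\ge1$ such that
\[
\int_{-T}^0\sup_{|y|\le KT}|V|\,ds\le\frac{\eps T}2
\]
for all solutions of (Neu) with the constants attached to $\cK$. If the bound required for saturation failed along a sequence $(t_n,x_n)\in\cK$, Lemma~\ref{L:micro} would give a contradiction.
\end{proof}

\section{End of proof of Theorem \ref{T:infinite}}\label{S:end}

We apply Lemma~\ref{L:DP} with $\cO=\cG$.

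\medskip
\emph{Step 1. We have $\beta=0$.}
Suppose that $\beta>0$, so that $u(1,\beta,0)=0$. For small $h>0$, Lemma~\ref{L:DP} gives a path on $[1-h,1]$ ending at $(\beta,0)$, with
\[
u(1-h,\gamma(1-h))+I(\gamma)\le\tau(\gamma)\le h .
\]
By \eqref{e:order}, this path stays in $\{x<\alpha_-r^{3/2}\}$ if $h$ is small. Let $\ell\in[0,h]$ be the largest number with $x(1-\ell)\le\beta(1-\ell)^{3/2}$. Then $I(\gamma)\le\tau(\gamma)\le\ell$. By Cauchy--Schwarz, $\theta\le2\ell$ on $[1-\ell,1]$, and
\[
\beta\ell\le\beta-x(1-\ell)\le2\Big(I(\gamma)\int_{1-\ell}^1\theta\Big)^{1/2}\le(2\ell)^{3/2}.
\]
If $8h<\beta^2$, this forces $\ell=0$. Then $\gamma$ is constant and $u(1-h,\beta,0)=0$. By scaling, $u(1,\beta(1-h)^{-3/2},0)=0$, which contradicts the definition of $\beta$.

\medskip
\emph{Step 2. The position of the front.}
Suppose that $u(1,\alpha_+,\theta)=0$ for some $\theta$; this is the case if $\alpha_+>\alpha^*$. By Step~1 and Lemma~\ref{L:DP} with $s=0$, there is a path from $\{x\le0,\theta=0\}$ to $(\alpha_+,\theta)$ with
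\[
I(\gamma)+\big|\{s:0<x(s)<\alpha_-s^{3/2}\}\big|\le1 .
\]
Lemmas~\ref{L:penalty} and~\ref{L:stable} give $\alpha_-+\alpha_+\le2\alpha^*=2\sqrt{\alpha_-\alpha_+}$. Hence $\alpha_-=\alpha_+=\alpha^*$ in all cases.

It follows that $\rho^n(1,\cdot)\le e^{-cn}$ on $[\alpha^*+\eps,8]$. Together with \eqref{e:rhotail}, this proves (i). It also follows that $\cG=\{0<x<\alpha^*t^{3/2}\}$.

\medskip
\emph{Step 3. The resident trait.}
If $u(1,\alpha^*,\theta)=0$, the path $\tilde\gamma$ that Lemma~\ref{L:penalty} provides in Step~2 is $\alpha^*$-admissible and has action at most $1$. So it is a minimiser, its action equals $1$, and $\theta=\tilde\theta(1)=\kappa$.

Now let $(t,x)\in\cG$ and $u(t,x,\theta)=0$. For small $h$, the path given by Lemma~\ref{L:DP} on $[t-h,t]$ has action at most $h$, so it stays in $\cG$. Then $\tau(\gamma)=0$, the path is constant, and $u(t-h,x,\theta)=0$. The zero set of $u$ is closed, so this propagates back to the time $s_x=(x/\alpha^*)^{2/3}$ at which the front passes $x$. By scaling,
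\[
\theta=\kappa s_x=\kappa(x/\alpha^*)^{2/3}.
\]
Thus $u(t,x,\cdot)$ is positive at all other traits. Compactness and \eqref{e:tails} give (iii).

\medskip
\emph{Step 4. Convergence of the density.}
Take any sequence $n\to\infty$ and any $x_n\in[\eps,\alpha^*-\eps]$. Passing to a subsequence, apply Lemma~\ref{L:micro} with $t_n=1$. By Step~3, the measure $\mu$ is a Dirac mass at some $\eta>0$. So the limit solves $\partial_s\rho=\eta\partial_y^2\rho+\rho(1-\rho)$ on $\R^2$, with $c_0\le\rho\le M$. Comparison with solutions of the logistic equation started at times $s\to-\infty$ gives $\rho\equiv1$. Hence $\rho(n,n^{3/2}x_n)\to1$, which proves (ii). \qed

\end{document}
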